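\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bfB}{\mathbf B}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\Lind}{\text{Lindel\"of}}
\newcommand{\Men}{\text{Menger}}
\newcommand{\Hur}{\text{Hurewicz}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
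\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\title{Menger's Conjecture for productive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D20, 54B10, 03E35, 03E55}

\begin{document}

\begin{abstract}
We prove it consistent, relative to a supercompact cardinal, that the
productively Menger spaces and the productively Hurewicz spaces, of any weight,
are exactly the Alster spaces. In this model, the implications from productively
Lindel\"of to productively Menger to productively Hurewicz are both reversible.
Without large cardinals, we prove that in the Cohen model a set of reals is
$\sigma$-compact whenever its product with each Menger set of reals is Menger.
Thus Menger's Conjecture, which is refutable, becomes independent when restricted
to productively Menger sets. We also solve two problems of Szewczak and Tsaban.
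\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Tychonoff. Call a nonempty family $S$ of infinite subsets
of $\w$ a \emph{semifilter} if every set that almost contains a member of $S$
belongs to $S$. A space $X$ is \emph{$S$-Menger} if, given open covers
$\cU_0,\cU_1,\dots$ of $X$, one can select finite families $\cF_n\sub\cU_n$ so that
$\{n: x\in\bigcup\cF_n\}\in S$ for each $x\in X$. The semifilter of cofinite sets
gives the \emph{Hurewicz} property. The semifilter $\roth$ of all infinite sets
gives the \emph{Menger} property; here it is equivalent to ask only that the
selected sets cover $X$. For every semifilter $S$,
\[
\sigma\text{-compact}\Longrightarrow\Hur\Longrightarrow S\text{-Menger}
\Longrightarrow\Men\Longrightarrow\Lind.
\]

The Hurewicz, Menger, and Lindel\"of properties pass to closed subspaces,
continuous images, perfect preimages, and countable unions. Let $\fb$ and $\fd$
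be the bounding and dominating numbers. A Lindel\"of union of fewer than $\fb$
compact sets is Hurewicz, and a Lindel\"of union of fewer than $\fd$ compact sets
is Menger. Subspaces of $2^\w$ are called \emph{real spaces}. The real space
$\roth$ is not Menger. We use Hurewicz's theorem on the Menger game in the
following form.

\begin{lem}[{\cite{Hur}; see \cite[Theorem~13]{coc1}}]\label{lem:game}
Let $X$ be a Menger space. For each $t\in\w^{<\w}$, let
$U_{t,0}\sub U_{t,1}\sub\cdots$ be open sets with union $X$. There is
$r\in\w^\w$ such that $X=\bigcup_n U_{r\rest n,r(n)}$.
\end{lem}

As in~\cite{ST}, $(\mathbf P,\mathbf Q)^\x$ denotes the class of spaces whose
product with every space having the property $\mathbf P$ has the property
$\mathbf Q$. The members of $\mathbf P^\x:=(\mathbf P,\mathbf P)^\x$ are called
\emph{productively $\mathbf P$}. A space $X$ is \emph{Alster}~\cite{Alster} if
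every family of $G_\delta$ sets, such that each compact subset of $X$ is contained
in one of them, has a countable subfamily covering $X$. Metrizable Alster spaces
are $\sigma$-compact, since their compact subsets are $G_\delta$.

The Lindel\"of case of the next proposition is due to Alster~\cite{Alster}.
For the Menger and Hurewicz cases, see Babinkostova, Pansera, and
Scheepers~\cite{BPS}.

\begin{prop}\label{prp:alster}
Every Alster space is productively Lindel\"of, and productively $S$-Menger for
all semifilters $S$.
\end{prop}
\begin{proof}
Let $X$ be Alster, $Y$ be $S$-Menger, and $\cU_0,\cU_1,\dots$ be open covers of
$X\x Y$. Fix a compact set $C\sub X$. For each $n$, the space $Y$ is covered by the
open sets $V$ such that, for some open $U\supseteq C$, finitely many members of
$\cU_n$ cover $U\x V$. Selecting from these covers of $Y$, we obtain finite
families $\cF^C_n\sub\cU_n$ and a $G_\delta$ set $G_C\supseteq C$ such that
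$\{n:(x,y)\in\bigcup\cF_n^C\}\in S$ for all $(x,y)\in G_C\x Y$. Choose compact sets
$C_k$ with $X=\bigcup_k G_{C_k}$, and take $\cF_n:=\bigcup_{k\le n}\cF_n^{C_k}$.
\end{proof}

Our main result, Theorem~\ref{thm:main}, is that consistently each of these
productivity properties characterizes the Alster spaces.
Theorem~\ref{thm:cohen} is its counterpart for products of real spaces.
Nonproductivity will be witnessed by a device of Michael~\cite{Michael}. For
disjoint subsets $L$ and $A$ of a space, the \emph{Michael topology} on $L\cup A$
is obtained from the subspace topology by isolating the points of $A$.

\begin{lem}\label{lem:michael}
Let $X$ and $L$ be disjoint subsets of a space, and $A\sub X$ be uncountable.
If $L\cup A$ has the Michael topology, then $X\x(L\cup A)$ is not Lindel\"of.
\end{lem}
\begin{proof}
The set $\{(a,a):a\in A\}$ is discrete. It is closed, being the trace of the
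diagonal on this product.
\end{proof}

\section{General spaces}

Menger conjectured that metrizable Menger spaces are $\sigma$-compact, and
Hurewicz made the same conjecture for his property. Both conjectures are refutable
in ZFC~\cite{FM,coc2}. For their productive versions, Szewczak and Tsaban obtained
counterexamples from additional hypotheses. There is a productively Hurewicz real
space that is not $\sigma$-compact if $\fb=\aleph_1$, and a productively Menger one
if $\fd=\aleph_1$~\cite[Section~3]{ST}. They proved that $\fd=\aleph_1$ implies
\[
\Lind^\x\sub\Men^\x\sub\Hur^\x,
\]
and that both inclusions may be strict. This line of research continues
in~\cite{RZ25,KSZ}.

Alster~\cite{Alster} proved, from the Continuum Hypothesis, that productively
Lindel\"of spaces of weight at most $\aleph_1$ are Alster; see~\cite{AT,AZ} for
related results. By the examples just mentioned, the same hypothesis refutes the
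analogous assertions for Menger and Hurewicz spaces. Nevertheless, these
assertions are consistent, with no bound on the weight.

\begin{thm}\label{thm:main}
Assume that there is a supercompact cardinal. There is a forcing extension in
which $\fb=\fc=\aleph_2$ and the following assertions are equivalent for every
space $X$:
\begin{enumerate}
\item $X$ is Alster.
\item $X$ is productively Lindel\"of.
\item $X$ is productively Menger.
\item $X$ is productively Hurewicz.
\item $X$ is productively $S$-Menger for some semifilter $S$.
\item $X$ is Menger and belongs to $(\Hur,\Lind)^\x$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
In this extension, every metrizable space that is productively Menger or
productively Hurewicz is $\sigma$-compact.\qed
\end{cor}

The proof follows the reflection and preservation scheme of Dow, Tall, and
Weiss~\cite{DTW}. Given a Menger space that is not Alster, we test it against a
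Lindel\"of union of $\aleph_1$ compact sets, in the spirit of Michael's and
Alster's constructions. Adding dominating reals makes the test space Hurewicz,
provided that it remains Lindel\"of. This proviso is the main difficulty, and it
is handled in Lemma~\ref{lem:main}.

\subsection{Hechler iterations}

Let $\bD_\nu$ be the finite support iteration of Hechler forcing of length $\nu$.
Names for reals are given by countable antichains, so each condition is a
hereditarily countable object built from its coordinates. By \emph{countable
model} we mean a countable transitive model of a fixed, sufficiently large finite
part of ZFC. We need the following properties of iterations of Suslin ccc forcing
notions.

\begin{fact}[Judah--Shelah \cite{JS}]\label{fct:JS}\mbox{}
\begin{enumerate}
\item Relabeling coordinates along an increasing map $\gamma\to\nu$ is a complete
embedding of $\bD_\gamma$ into $\bD_\nu$. Every countable subset of $\bD_\nu$ lies
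in the range of such an embedding, with $\gamma$ countable.
\item If $M$ is a countable model and $\gamma\in M$, then
$\bD_\gamma^M\sub\bD_\gamma$, and $M$ computes the order and the incompatibility
of its conditions correctly.
\end{enumerate}
\end{fact}

Let $\Fn(c,2)$ be the set of finite partial functions from a set $c$ to $2$.
A \emph{code} is a sequence $\bfB=\langle B_s:s\in\Fn(c,2)\rangle$ of countable
subsets of some $\bD_\nu$. The code \emph{accepts} a partial function $z$ from $c$
to $2$ if there is a condition in $\bD_\nu$ that is incompatible with all members
of $B_s$, for all finite $s\sub z$.

\begin{lem}\label{lem:code}\mbox{}
\begin{enumerate}
\item Acceptance is unchanged when the conditions in a code are relabeled as in
Fact~\ref{fct:JS}(1).
\item Let $c$ and $\nu$ be countable ordinals. A code $\bfB$ accepts $z$ if and
only if some countable model satisfies that $\bfB$ is a code accepting $z$.
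In particular, acceptance is $\Sigma^1_2$ in reals coding $c$, $\nu$, $\bfB$,
and $z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A complete embedding preserves incompatibility. Conversely, if a condition
witnesses acceptance in the longer iteration, then any reduction of it does so in
the shorter one.

(2) For the direct implication, use reflection and collapse a countable elementary
submodel. For the converse, apply Fact~\ref{fct:JS}(2).
\end{proof}

We use Mitchell's forcing~\cite{Mitchell}, with Hechler reals in place of Cohen
reals. A condition in $\bM_\nu$ is a pair $(p,q)$, where $p\in\bD_\nu$, the function
$q$ is defined on a countable subset of $\nu$, and each $q(\alpha)$ is a
$\bD_\alpha$-name, given by countable antichains, for an element of $2^{<\w_1}$.
We set $(p',q')\le(p,q)$ if $p'\le p$, $\dom q'\supseteq\dom q$, and
\[
p'\rest\alpha\Vdash q'(\alpha)\supseteq q(\alpha)\qquad(\alpha\in\dom q).
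\]
Restricting both coordinates shows that $\bM_\gamma$ is a complete suborder of
$\bM_\nu$ for $\gamma\le\nu$. The next lemma is Abraham's analysis of Mitchell's
forcing~\cite{Abraham}, carried out for this variant.

\begin{lem}\label{lem:mitchell}
Let $\gamma\le\nu$, and let $\nu'$ be the order type of $\nu\sm\gamma$. Let $G$ be
$\bM_\gamma$-generic over $V$, and $D$ be the induced filter on $\bD_\gamma$.
\begin{enumerate}
\item $V[G]$ and $V[D]$ have the same countable sequences of ordinals.
\item In $V[G]$, there is a countably closed forcing notion $\bQ$, with
$|\bQ|\le|\bM_\nu|$, such that every extension of $V[G]$ by $\bM_\nu/G$ is contained
in an extension of $V[G]$ by $\bQ\x\bD_{\nu'}$.
\item If $\kappa$ is inaccessible, then $\bM_\kappa$ is $\kappa$-cc, preserves
$\aleph_1$, and forces $\add(\mathcal M)=\fb=\fc=\kappa=\aleph_2$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient $\bM_\nu/G$ is equivalent to the set $R$ of conditions $(p,q)$ with
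$p\in\bD_\nu/D$ and $\dom q\sub\nu\sm\gamma$. Let $\bQ$ be the set of these
functions $q$, where $q'\le q$ if $(d,q')\le(d,q)$ for some $d\in D$.

The identity map from $(\bD_\nu/D)\x\bQ$ to the separative quotient of $R$ preserves
order. Suppose that $(p',q')\le(p,q)$ in $R$. For $\alpha\in\dom q'$, let
$q''(\alpha)$ name the value of $q'(\alpha)$ if $p'\rest\alpha$ is in the generic
filter, and otherwise the value of $q(\alpha)$, taken to be empty when undefined.
Then $q''\le q$ in $\bQ$, and $(p',q'')$ is equivalent to $(p',q')$ in $R$. Thus,
this map is a projection.

The forcing notion $\bQ$ is countably closed in $V[D]$. Indeed, let
$\langle\dot q_n:n<\w\rangle$ be a $\bD_\gamma$-name for a decreasing sequence.
By the ccc, a countable set $a\sub\nu\sm\gamma$ in $V$ is forced to contain all of
its domains. For $\alpha\in a$, let $q(\alpha)$ name the union of the values of
those names $\dot q_n(\alpha)$ that are defined. This is a $\bD_\alpha$-name, since
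$\gamma\le\alpha$. Any $d\in D$ that decides $\dot q_n$ witnesses that $q$ extends
the $n$th term.

Apply these observations to the pair $0\le\gamma$. They place $V[G]$ inside an
extension of $V[D]$ by a forcing notion that is countably closed in $V$. Easton's
Lemma gives (1). By (1), $\bQ$ is countably closed in $V[G]$, and $\bD_\nu/D$ is
equivalent to $\bD_{\nu'}$ as computed in $V[G]$. This gives (2).

For (3), the chain condition follows from the $\Delta$-system Lemma, and $\aleph_1$
is preserved by (1). The second coordinate adds, at $\alpha$, a generic filter for
$2^{<\w_1}$ over the extension by $\bD_\alpha$. This collapses the continuum of
that extension, and hence $\alpha$, to cardinality at most $\aleph_1$. Finally, by
(1) and the regularity of $\kappa$, any fewer than $\kappa$ reals all lie in the
extension by a single $\bD_\alpha$ with $\alpha<\kappa$. Later stages add dominating
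reals and Cohen reals over that extension.
\end{proof}

\subsection{Accumulation points}

For a partial function $z$ from $\lambda$ to $2$, let
$[z]:=\{y\in2^\lambda:z\sub y\}$. In this subsection, fix an infinite cardinal
$\lambda=\lambda^{\aleph_0}$ and a Menger space $X\sub2^\lambda$ that is not Alster.

Between a compact subset of $2^\lambda$ and a $G_\delta$ set containing it, there
is a closed set that depends on countably many coordinates. There are only
$\lambda$ such closed sets. Thus, we may fix countable sets
$S_i\sub\Fn(\lambda,2)$, for $i<\lambda$, such that the sets
\[
K_i:=2^\lambda\sm\bigcup_{s\in S_i}[s]
\]
have the following properties: each compact subset of $X$ is contained in some
$K_i$, and no countably many of them cover $X$.

A partial function $z$ from $\lambda$ to $2$ is \emph{evasive} if it extends a
member of $S_i$ for each $i\in\dom z$. Let
\[
Z:=\{z: z\text{ is countable and evasive}\},\qquad
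Z^-:=\{z\in Z:[z]\cap X=\emptyset\}.
\]
In forcing extensions, $X$, $Z$, and $Z^-$ continue to denote these ground model
sets. Call a countable set $c\sub\lambda$ \emph{saturated} if $\dom s\sub c$ for all
$i\in c$ and $s\in S_i$. Every countable subset of $\lambda$ is contained in a
saturated one. The restriction of an evasive function to a saturated subset of its
domain is evasive. If $c$ is saturated, then $x\rest c\in Z$ for some $x\in X$,
namely for any point of $X\sm\bigcup_{i\in c}K_i$.

A sequence $\langle z_\alpha:\alpha<\w_1\rangle$ in $Z$ is \emph{exhaustive} if each
$i<\lambda$ belongs to $\dom z_\alpha$ for all but countably many $\alpha$. It
\emph{accumulates} at a partial function $z$ if each finite $s\sub z$ is contained
in $z_\alpha$ for uncountably many $\alpha$.

\begin{lem}\label{lem:main}
Let $\bQ$ be countably closed and $\nu$ be an ordinal. Assume that there is a
measurable cardinal greater than $\lambda$, $\nu$, and $|\bQ|$. In every extension
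by $\bQ\x\bD_\nu$, for each exhaustive sequence in $Z$ and each club
$\cC\sub[\lambda]^{\le\w}$, the sequence accumulates at some $z\in Z^-$ with
$\dom z\in\cC$.
\end{lem}

The measurable cardinal enters through a standard form of generic absoluteness.
Below, $\theta$ is a sufficiently large regular cardinal, and bars denote images
under the transitive collapse $N\to\bar N$.

\begin{lem}\label{lem:correct}
Let $\mu$ be measurable, $\bP\in V_\mu$ be a forcing notion, and $N\prec H(\theta)$
be countable with $\mu,\bP\in N$. If $h$ is $\bar\bP$-generic over $\bar N$, then
every true $\Sigma^1_2$ statement with parameters in $\bar N[h]$ holds in
$\bar N[h]$.
\end{lem}
\begin{proof}
As $\bar N$ embeds into $H(\theta)$, its iterated ultrapowers by a normal measure on
$\bar\mu$ are well founded. The $\w_1$th iterate $N'$ contains all countable
ordinals and agrees with $\bar N$ below rank $\bar\mu$. Hence $h$ is generic over
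$N'$, and $N'[h]$ has the same reals as $\bar N[h]$. Apply Shoenfield's
Absoluteness Theorem to $N'[h]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\mu$ be the measurable cardinal; we may assume that $\bQ\in V_\mu$. Suppose
that a condition $(q_0,p_0)$ forces that $\langle\dot z_\alpha:\alpha<\w_1\rangle$
and $\dot\cC$ form a counterexample. Replace $\bQ$ by its part below $q_0$. We write
$H\x E$ for the generic filter. The model $V[H]$ has the same countable sequences
of ordinals as $V$, and thus the same $\bD_\nu$.

In $V[H]$, for $s\in\Fn(\lambda,2)$, choose an antichain $B_s$ that is maximal among
the conditions forcing
\[
p_0\notin E,\text{ or }s\sub\dot z_\alpha\text{ for only countably many }\alpha.
\]
This defines a code $\bfB$. It accepts $z$ if and only if some condition in
$\bD_\nu$ forces that $p_0\in E$ and that the sequence accumulates at $z$. Let
$\dot\bfB$ be a $\bQ$-name for this code.

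\smallskip
\emph{Step 1: For each saturated set $c$, the code $\bfB$ accepts a member of $Z$
with domain $c$.}
Work in $V[H][E]$, where $p_0\in E$. The set $\Fn(c,2)$ is countable. Hence, for
all but countably many $\alpha$, we have $c\sub\dom z_\alpha$ and the sequence
accumulates at $z_\alpha\rest c$. Any such restriction belongs to $Z$, and a
condition in $E$ witnesses that it is accepted.

\smallskip
\emph{Step 2: After a collapse, a total evasive function is accepted.}
Let $\bP:=\bQ\x\Col(\w,\chi)$, where $\chi<\mu$ is so large that $\bP$ makes
$\lambda$, $\nu$, $\langle S_i:i<\lambda\rangle$, and $\bfB$ hereditarily countable.
Let $\psi(z)$ be the following statement about these parameters:
\begin{quote}
$z\colon\lambda\to2$ is evasive, and some countable model satisfies that $\bfB$ is a
code in $\bD_\nu$ that accepts $z$.
\end{quote}
We show that $\bP$ forces $\exists z\,\psi(z)$.

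In $V$, fix a countable $N\prec H(\theta)$ containing $X$, $\mu$, $\bP$, $p_0$, and
all parameters and names above. The set $c:=N\cap\lambda$ is saturated. Let
$h\sub\bP\cap N$ be any $N$-generic filter in $V$, and $\bar h$ be its pointwise
collapse. The first coordinates of the members of $h$ have a lower bound
$q_h\in\bQ$. For each $s\in\Fn(c,2)$, the condition $q_h$ decides $\dot B_s$ to be a
countable set belonging to $N$. The collapses of these sets form the code
$\bfB_h\in\bar N[\bar h]$ that interprets the collapse of $\dot\bfB$. On conditions
in $\bD_\nu\cap N$, the inverse of the collapse is the relabeling along the
increasing map $\bar\nu\to N\cap\nu$. For $z\in2^c$, let $\bar z\in2^{\bar\lambda}$
be its copy under the collapse of $c$. By Lemma~\ref{lem:code}(1), whenever
$q_h\in H$,
\begin{equation}\label{eq:transfer}
\bfB\text{ accepts }z\quad\Longleftrightarrow\quad\bfB_h\text{ accepts }\bar z
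\qquad(z\in2^c).
\end{equation}
The right-hand side is absolute between $V$ and $V[H]$.

By Step~1, \eqref{eq:transfer}, and Lemma~\ref{lem:code}(2), the statement
$\exists z\,\psi(z)$ is true in $V$ for the collapsed parameters and the code
$\bfB_h$. It is $\Sigma^1_2$ in a real of $\bar N[\bar h]$, so it holds there by
Lemma~\ref{lem:correct}. Since $h$ was arbitrary, it is forced over $\bar N$. By
elementarity, there is a $\bP$-name $\dot z\in N$ such that $\bP$ forces
$\psi(\dot z)$.

For each $N$-generic filter $h$, let
\[
z_h:=\bigcup\{s\in\Fn(c,2): b\Vdash s\sub\dot z\text{ for some }b\in h\}.
\]
Then $\bar N[\bar h]$ satisfies $\psi(\bar z_h)$. Hence $z_h\in Z$ and
$\dom z_h=c$. By Lemma~\ref{lem:code}(2) and \eqref{eq:transfer}, the condition
$q_h$ forces that $\dot\bfB$ accepts $z_h$.

\smallskip
\emph{Step 3: There is an $N$-generic filter $h$ with $z_h\in Z^-$.}
For $b\in\bP$, define in $V$ the compact set
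\[
C_b:=2^\lambda\sm\bigcup\{[s]:s\in\Fn(\lambda,2),\ b\Vdash s\not\sub\dot z\}.
\]
If $s$ is finite and $[s]\cap C_b=\emptyset$, then finitely many of the removed sets
cover $[s]$, and so $b\Vdash s\not\sub\dot z$. It follows that $C_b\not\sub X$.
Otherwise, $C_b\sub K_i$ for some $i$, and $b$ would force that the evasive function
$\dot z$ extends no member of $S_i$.

Pick $y\in C_b\sm X$. Since $X$ is Lindel\"of, there are finite functions
$s_{b,0}\sub s_{b,1}\sub\dots\sub y$ with
\[
X\cap\bigcap_m[s_{b,m}]=\emptyset.
\]
For each $m$, some extension of $b$ forces $s_{b,m}\sub\dot z$. We may assume that
the map $(b,m)\mapsto s_{b,m}$ belongs to $N$.

Enumerate the dense open subsets of $\bP$ that belong to $N$ as $O_0,O_1,\dots$.
Choose conditions $b(t)\in\bP\cap N$, for $t\in\w^{<\w}$, such that
$b(t^\frown m)$ extends $b(t)$, belongs to $O_{|t|}$, and forces
$s_{b(t),m}\sub\dot z$. Apply Lemma~\ref{lem:game} to the sets
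$U_{t,m}:=X\sm[s_{b(t),m}]$. We obtain $r\in\w^\w$ with
\[
X\cap\bigcap_n[s_{b(r\rest n),r(n)}]=\emptyset.
\]
The conditions $b(r\rest n)$ generate an $N$-generic filter $h$, and $z_h$ extends
every $s_{b(r\rest n),r(n)}$. Thus, $z_h\in Z^-$.

\smallskip
For this filter $h$, take $H$ containing $q_h$, and then $E$ containing a condition
witnessing that $\bfB$ accepts $z_h$. Then $p_0\in E$, and the sequence accumulates
at $z_h$. Since $q_h$ is an $N$-generic condition and $\bD_\nu$ is ccc in $V[H]$, we
have $N[H][E]\cap\lambda=c$. As the club $\cC$ belongs to $N[H][E]$, it follows that
$\dom z_h=c\in\cC$. This contradicts the choice of $(q_0,p_0)$.
\end{proof}

\subsection{Hurewicz test spaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be supercompact and $G$ be $\bM_\kappa$-generic. By
Lemma~\ref{lem:mitchell}, $\add(\mathcal M)=\fb=\fc=\aleph_2$ in $V[G]$.

By Proposition~\ref{prp:alster}, (1) implies (2)--(5). Each of (3) and (4) implies
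(5). Assertion (5) implies (6), since Hurewicz spaces are $S$-Menger. Repov\v{s} and
Zdomskyy proved that, if $\add(\mathcal M)=\fd$, then productively Lindel\"of spaces
are Hurewicz~\cite[Theorem~1.1]{RZ14}. Thus, (2) implies (6).

It remains to find, for a Menger space $X\in V[G]$ that is not Alster, a Hurewicz
space whose product with $X$ is not Lindel\"of. Embed $X$ in $[0,1]^\lambda$, where
$\lambda=\lambda^{\aleph_0}\ge\kappa$, and take its preimage under a continuous
surjection $2^\lambda\to[0,1]^\lambda$. This perfect preimage is Menger and not
Alster, and its product with a space is Lindel\"of exactly when that of $X$ is.
We may therefore assume that $X\sub2^\lambda$. Define the sets $S_i$, $K_i$, $Z$,
and $Z^-$ in $V[G]$, as in the previous subsection.

Let $j\colon V\to M$ be an elementary embedding with critical point $\kappa$, such
that $j(\kappa)>\eta$ and $M$ is closed under $\eta$-sequences, where
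$\eta:=(2^\lambda)^{V[G]}$. By the $\kappa$-cc, $M[G]$ is closed under
$\eta$-sequences in $V[G]$. Thus, it contains the objects just defined, and they
have the same properties there. Extend $G$ to a generic filter $G^*$ on
$j(\bM_\kappa)=\bM_{j(\kappa)}^M$. Since $j$ fixes every condition in $\bM_\kappa$,
it lifts to an elementary embedding
\[
j\colon V[G]\to M[G^*].
\]
We work in $M[G^*]$, where $|\lambda|=|Z|=\aleph_1<\fb$.

Let $X^*:=\{x\circ(j\rest\lambda):x\in j(X)\}\sub2^\lambda$. This is a continuous
image of $j(X)$. It contains $X$, since $j(x)\circ(j\rest\lambda)=x$ for $x\in X$.
If $z\in Z^-$, then $[j(z)]\cap j(X)=\emptyset$, and
$j(z)=\{(j(i),z(i)):i\in\dom z\}$ because $z$ is countable. Hence
\[
[z]\cap X^*=\emptyset\qquad(z\in Z^-).
\]

Write $\lambda$ as the union of a continuous increasing sequence
$\langle c_\xi:\xi<\w_1\rangle$ of countable sets. Let
\[
L_\xi:=\bigcup\{[z]:z\in Z^-,\ \dom z=c_\xi\},\qquad L:=\bigcup_{\xi<\w_1}L_\xi.
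\]
The set $L$ is disjoint from $X^*$. Each set $L_\xi$ is Lindel\"of, being the
product of a subspace of $2^{c_\xi}$ and a compact space.

By Lemma~\ref{lem:mitchell}(2), each $c_\xi$ is contained in a countable set from
$M[G]$, which we may take saturated. Thus, there is a point $x_\xi\in X$ that
extends a member of $Z$ whose domain contains $c_\xi$. Let
$A:=\{x_\xi:\xi<\w_1\}$. Each point of $X$ lies in some $K_i$, whereas
$x_\xi\notin K_i$ once $i\in c_\xi$. Hence $A$ is uncountable. Let $Y:=L\cup A$, with
the Michael topology. By Lemma~\ref{lem:michael}, $X^*\x Y$ is not Lindel\"of, and
therefore neither is $j(X)\x Y$.

We claim that $Y$ is Lindel\"of. It is a union of $\aleph_1$ compact sets, so it
suffices to find a complete accumulation point for each set $T\sub Y$ of
cardinality $\aleph_1$. If some $T\cap L_\xi$ is uncountable, there is such a point
in $L_\xi$. Otherwise, choose recursively
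\[
y_\alpha\in T\sm\bigcup_{\xi<\alpha}\bigl(L_\xi\cup\{x_\xi,y_\xi\}\bigr)
\qquad(\alpha<\w_1).
\]
Each $y_\alpha$ belongs to $L_\xi\cup\{x_\xi\}$ for some $\xi\ge\alpha$, and thus
extends some $z_\alpha\in Z$ with $c_\alpha\sub\dom z_\alpha$. The sequence
$\langle z_\alpha:\alpha<\w_1\rangle$ is exhaustive.

By the $j(\kappa)$-cc, this sequence and $\langle c_\xi:\xi<\w_1\rangle$ belong to
$M[G^*\cap\bM_\nu]$ for some $\nu$ with $\kappa\le\nu<j(\kappa)$. By
Lemma~\ref{lem:mitchell}(2), they belong to an extension of $M[G]$ by a product
$\bQ\x\bD_{\nu'}$, where $\bQ$ is countably closed and $|\bQ|,\nu'<j(\kappa)$.
Since $\kappa$ is a limit of measurable cardinals in $V$, so is $j(\kappa)$ in $M$,
and those above $\kappa$ remain measurable in $M[G]$. Apply Lemma~\ref{lem:main},
with ground model $M[G]$, to the club $\{c_\xi:\xi<\w_1\}$. The sequence accumulates
at some $z\in Z^-$ whose domain is one of the sets $c_\xi$. All models involved have
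the same $\w_1$, so it also accumulates at $z$ in $M[G^*]$.

By compactness, each open subset of $2^\lambda$ containing $[z]$ contains $[s]$ for
some finite $s\sub z$, and hence contains uncountably many points $y_\alpha$. By
compactness again, some point of $[z]$ is a complete accumulation point of $T$.
This point belongs to $L$, where the neighborhoods were not changed. The claim
follows.

Since $\aleph_1<\fb$, the space $Y$ is Hurewicz. Thus,
$j(X)\notin(\Hur,\Lind)^\x$ in $M[G^*]$. By elementarity,
$X\notin(\Hur,\Lind)^\x$ in $V[G]$.
\end{proof}

\section{Real spaces}

No large cardinals are used in this section.

\subsection{The Cohen model}

When the second factor is required to be real, there may be many more productive
spaces. Miller, Tsaban, and Zdomskyy obtained from $\fb=\fd$ a real space, not
$\sigma$-compact, whose product with each Menger real space is
Menger~\cite[Theorem~6.2]{MTZ}. Zdomskyy proved that in the Miller model every
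Menger real space has this productivity property~\cite{Z}. We show that ZFC alone
provides no such example beyond the $\sigma$-compact ones.

\begin{thm}\label{thm:cohen}
Add at least $\aleph_2$ Cohen reals to a model of the Continuum Hypothesis. In the
extension, for every real space $X$ that is not $\sigma$-compact, there is a Menger
real space $Y$ such that $X\x Y$ is not Menger.
\end{thm}

A set $A\sub2^\w$ is \emph{concentrated} on a set $L\sub2^\w$ if every compact set
disjoint from $L$ has countable intersection with $A$. The next lemma is a
metrizable substitute for Lemma~\ref{lem:michael}. Its proof uses the projection
method, as in~\cite{ST}.

\begin{lem}\label{lem:glue}
Let $X$ and $L$ be disjoint real spaces, $A=\{a_\xi:\xi<\w_1\}\sub X$ be enumerated
without repetitions, and $\roth=\bigcup_{\xi<\w_1}R_\xi$. Let
\[
Y:=(L\x2^\w)\cup\bigcup_{\xi<\w_1}\bigl(\{a_\xi\}\x R_\xi\bigr)\sub2^\w\x2^\w.
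\]
\begin{enumerate}
\item The space $X\x Y$ is not Menger.
\item If $L$ and all sets $R_\xi$ are Menger, and $A$ is concentrated on $L$, then
$Y$ is Menger.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The points of the form $(x,(x,r))$ form a closed subset of $X\x Y$. Its
projection on the last coordinate is $\roth$.

(2) Let $\cU_0,\cU_1,\dots$ be covers of $Y$ by open subsets of $2^\w\x2^\w$. Select
finitely many members of each so that the union $U$ of the selected sets contains
the Menger space $L\x2^\w$. The projection of the complement of $U$ on the first
coordinate is compact and disjoint from $L$. Thus, countably many of the Menger
spaces $\{a_\xi\}\x R_\xi$ cover $Y\sm U$, and a second selection completes the
cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohen}]
Let $G$ be $\Fn(\kappa,2)$-generic, where $\kappa\ge\aleph_2$, and let $\dot X$ be a
name for $X$. In $V$, take $N\prec H(\theta)$ of cardinality $\aleph_1$, closed under
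countable sequences, with $\kappa,\dot X\in N$. Let $V':=V[G\cap N]$. This model
satisfies the Continuum Hypothesis and has the same reals as $N[G]$. For each name
$\dot x\in N$ for a real, a maximal antichain deciding whether $\dot x\in\dot X$ is
contained in $N$. Hence $X':=X\cap V'$ belongs to $V'$. By the elementarity of
$N[G]$, the set $X'$ is not $\sigma$-compact in $V'$.

Work in $V'$. Let $L:=2^\w\sm X'$, and enumerate the compact subsets of $X'$ as
$C_\xi$, for $\xi<\w_1$. Choose distinct points
$a_\xi\in X'\sm\bigcup_{\zeta<\xi}C_\zeta$. The set $A$ of these points is
concentrated on $L$.

The same set $A$ is concentrated on the same set $L$ in $V[G]$. Indeed, a compact
set $C$ is coded in an extension of $V'$ by a countable forcing notion. If $C\cap A$
is uncountable, then a single condition in the generic filter forces uncountably
many points of $A$ into $C$. These points form a set in $V'$. Its closure meets $L$,
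and thus so does $C$. Moreover, $L$ is disjoint from $X$, and is Menger in $V[G]$
since $|L|\le\aleph_1<\fd$.

For $\xi<\w_1$, let $R_\xi$ be the set of members of $\roth$ that belong to the
extension of $V$ by the coordinates in $\kappa\sm[\xi,\w_1)$. These sets cover
$\roth$. Scheepers and Tall proved that adding uncountably many Cohen reals makes
each Lindel\"of space of the ground model Rothberger, and hence
Menger~\cite[Theorem~11]{SchT}. Thus, each $R_\xi$ is Menger in $V[G]$. Apply
Lemma~\ref{lem:glue}.
\end{proof}

\begin{cor}
It is independent of ZFC whether every productively Menger real space is
$\sigma$-compact. This holds both for arbitrary second factors and for real ones.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:cohen} with the example obtained in~\cite[Section~3]{ST}
from the Continuum Hypothesis.
\end{proof}

\subsection{The Hechler model}

Szewczak and Tsaban asked whether $\fb=\fd$ implies that real spaces of cardinality
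less than $\fb$ are productively Hurewicz, or productively
Menger~\cite[Problem~5.3]{ST}. Corollary~\ref{cor:main} gives negative answers. For
this problem, the large cardinal can be avoided.

\begin{thm}\label{thm:hechler}
Force with $\bD_{\w_2}$ over a model of the Continuum Hypothesis. In the extension,
$\fb=\fd=\aleph_2$, and there are a real space $A$ of cardinality $\aleph_1$ and a
Hurewicz space $Y$ such that $A\x Y$ is not Lindel\"of.
\end{thm}
\begin{proof}
In the ground model, there are only $\aleph_1$ boldface $\Sigma^1_2$ sets, and they
are closed under countable unions. Take a set $X\sub2^\w$ that is not among them.
By recursion, choose an uncountable set $A\sub X$ that has countable intersection
with each boldface $\Sigma^1_2$ subset of $X$. Let $L:=2^\w\sm X$.

Let $\dot C$ be a name for a compact set disjoint from $L$. For $s\in\Fn(\w,2)$, let
$B_s$ be an antichain maximal among the conditions forcing
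$[s]\cap\dot C=\emptyset$. The resulting code accepts a point $z\in2^\w$ exactly
when some condition forces $z\in\dot C$. By Fact~\ref{fct:JS}(1) and
Lemma~\ref{lem:code}, the accepted points form a boldface $\Sigma^1_2$ subset of
$X$. Hence $\dot C\cap A$ is forced to be countable.

In the extension, $A$ is therefore concentrated on $L$, and the space $Y:=L\cup A$
with the Michael topology is Lindel\"of. It is Hurewicz, since
$|Y|=\aleph_1<\fb$. Apply Lemma~\ref{lem:michael}.
\end{proof}

\subsection{The Continuum Hypothesis}

Under the Continuum Hypothesis, a separation property takes the place of
$\sigma$-compactness.

\begin{thm}\label{thm:CH}
Assume the Continuum Hypothesis. For a real space $X$, the following assertions are
equivalent:
\begin{enumerate}
\item $X$ is productively Menger.
\item The product of $X$ with each Menger real space is Menger.
\item For each Menger set $L\sub2^\w\sm X$, there is a $\sigma$-compact set $T$ with
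$X\sub T\sub2^\w\sm L$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly, (1) implies (2).

$(2)\Rightarrow(3)$: Suppose that $L$ violates (3). Enumerate the compact subsets of
$2^\w\sm L$ as $C_\xi$, for $\xi<\w_1$, and choose distinct points
$a_\xi\in X\sm\bigcup_{\zeta<\xi}C_\zeta$. Apply Lemma~\ref{lem:glue}, with the sets
$R_\xi$ singletons.

$(3)\Rightarrow(1)$: Let $Y$ be Menger, and $\cU_0,\cU_1,\dots$ be covers of $X\x Y$
by open subsets of $2^\w\x Y$. The projection $L$ of the set
$\bigcup_n\bigl((2^\w\x Y)\sm\bigcup\cU_n\bigr)$ on $2^\w$ is Menger and disjoint
from $X$. For $T$ as in (3), each $\cU_n$ covers the Menger space $T\x Y$, and a
selection for this space covers $X\x Y$.
\end{proof}

A \emph{Sierpi\'nski set} is an uncountable real space with no uncountable null
subset. Such sets are Hurewicz~\cite[Theorem~2.10]{coc2}. The next theorem solves
another problem of Szewczak and Tsaban~\cite[Problem~5.5]{ST}, which was studied
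further by Szewczak and Weiss~\cite{SW}.

\begin{thm}
Assume the Continuum Hypothesis. For every Sierpi\'nski set $X$, there is a Hurewicz
real space $Y$ such that $X\x Y$ is not Menger.
\end{thm}
\begin{proof}
Every Borel set of positive measure contains a perfect null set, and thus a point
outside $X$. Hence the usual recursion produces a Sierpi\'nski set $L$ that is
disjoint from $X$ and meets every closed set of positive measure. Define $Y$ as in
Lemma~\ref{lem:glue}, with $A=X$ and with singletons $R_\xi$. Then $X\x Y$ is not
Menger.

Let $\cU_0,\cU_1,\dots$ be covers of $Y$ by open subsets of $2^\w\x2^\w$. Since $L$
is Hurewicz and $2^\w$ is compact, there are open sets $U_n\sub2^\w$ and finite
families $\cF_n\sub\cU_n$ covering $U_n\x2^\w$, such that
$L\sub\bigcup_m\bigcap_{n\ge m}U_n$. The latter Borel set has full measure, so it
contains all but countably many points of $X$. Thus, all but countably many points
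of $Y$ belong to almost all sets $\bigcup\cF_n$. Enlarge each $\cF_n$ to cover the
first $n$ exceptional points.
\end{proof}

\section{Comments and open problems}

Nonmetrizable second factors are essential in Corollary~\ref{cor:main}. In ZFC,
there is a real space, not $\sigma$-compact, whose product with each Hurewicz real
space is Hurewicz~\cite[Theorem~6.5]{MTZ}. Thus, Theorem~\ref{thm:cohen} has no
Hurewicz analogue. For Menger's property, real and arbitrary second factors define
the same class of productive real spaces in the Cohen model and under the Continuum
Hypothesis (Theorems~\ref{thm:cohen} and~\ref{thm:CH}). They define different
classes in the model of Theorem~\ref{thm:main}, since $\fb=\fd$ there.

Theorem~\ref{thm:cohen} removes the large cardinal from the Menger half of
Corollary~\ref{cor:main}. Our arguments do not remove it from the Hurewicz half.

\begin{prob}
Does the consistency of ZFC suffice for a model in which every productively
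Hurewicz metrizable space is $\sigma$-compact?
\end{prob}

The inclusion $\Men^\x\sub\Hur^\x$ holds when $\fd=\aleph_1$~\cite{ST}, and is an
equality in the model of Theorem~\ref{thm:main}.

\begin{prob}
Is the inclusion $\Men^\x\sub\Hur^\x$ provable in ZFC?
\end{prob}

\end{document}
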